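\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{theorem}{subsection}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathcal{E}}
\newcommand\F{\mathcal{F}}

\title[Heat kernel upper bounds without the wave equation]{Pointwise heat kernel upper bounds without the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boutayeb, Coulhon and Sikora characterised pointwise heat kernel upper bounds by Nash and Gagliardo-Nirenberg inequalities, for self-adjoint semigroups that are uniformly bounded on $L^1$ and satisfy the Davies-Gaffney estimate. We give a short and elementary proof of their theorem. Its main step compares a weighted $L^2$ norm of a solution at times $t$ and $t/4$. The proof uses no finite propagation speed, covering argument or Dirichlet restriction, and it gives the full Gaussian bound directly. It also shows that two of the original assumptions, volume doubling and positivity of the semigroup, can be dropped.
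\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Consider the heat kernel $p_t$ of a complete Riemannian manifold, and write $V(x,r)$ for the volume of the ball $B(x,r)$. A uniform bound $p_t(x,x)\le Ct^{-n/2}$ is equivalent to a single Nash or Sobolev inequality, by short semigroup arguments (see \cite{N,V,CKS}). The bound
\begin{equation}\label{classical}
p_t(x,x)\le \frac{C}{V(x,\sqrt t)}
\end{equation}
is harder to characterise. The information available near $x$ is local, so one must also control the heat that moves away from $x$.

Under volume doubling, \eqref{classical} is equivalent to the relative Faber-Krahn inequality of Grigor'yan \cite{G1}, and to the localised Sobolev inequalities of Saloff-Coste \cite{S}; see \cite{St} for local Dirichlet spaces. These proofs pass through parabolic mean value inequalities. Another route combines Dirichlet heat kernels of balls with exit time estimates (see \cite{K,GH}). Both routes use the Markov property, as do later developments such as \cite{CKKW,KR}.

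Boutayeb, Coulhon and Sikora \cite[Theorem 1.2.1]{BCS} obtained a much more general characterisation. They replace $V$ by an arbitrary doubling function $v$, and the Laplacian by a self-adjoint operator whose semigroup is uniformly bounded on $L^1$ and satisfies the Davies-Gaffney estimate. We know of no proof in this generality other than theirs, whose difficult half has two stages. To go from a Gagliardo-Nirenberg inequality to the heat kernel bound, they convert the Davies-Gaffney estimate into finite propagation speed for the wave equation, move powers of $v$ across the semigroup by a covering lemma and a transmutation formula, and then extrapolate. To start from a localised Nash inequality, they first construct Dirichlet restrictions to balls, run Nash's argument for each of them, and return to the whole space through the wave propagators. Positivity is assumed in order to dominate the Dirichlet semigroups.

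Our purpose is to replace both stages by one recursive inequality, \eqref{rec} below, and a short cut-off lemma. Both come from a single weighted form of the Davies-Gaffney estimate. This also answers a question raised at the beginning of \cite[Section 4]{BCS}: one can work with that estimate alone, and reach the Gaussian bound without a separate appeal to \cite{CS}.

Several ingredients have well-known ancestors. Gaussian weighted $L^2$ norms go back to Aronson \cite{A}, and we use them as Grigor'yan does in \cite{G1,G2}; Lemma \ref{weight} is a rough version of his integrated maximum principle. Controlling the far part of a solution by its size at an earlier time is an idea found in \cite{G2}, where the on-diagonal bound is an assumption. Absorbing a supremum known to be finite is the device of Coulhon's extrapolation lemma \cite{C}, also used in \cite[Section 4.1]{BCS}. Our cut-off lemma is a weak form of the IMS localisation formula (see \cite{Si}). Its proof joins the exponential conjugation of Davies \cite{D} to the Cauchy estimate for commutators of Coifman, Rochberg and Weiss \cite{CRW}. Finally, the easy implications in Sections \ref{FA} and \ref{LG} follow \cite{BCS} and \cite{K}, and are included for completeness. What we add is the combination carried out in Section \ref{CONV}.

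\subsection{Framework and main result}\label{FMR}

Throughout, $(M,d)$ is a metric space and $\mu$ is a Borel measure giving every open ball $B(x,r)$ finite positive mass. Separated subsets of a ball are then countable, so $M$ and $L^2(M,\mu)$ are separable. Functions are complex-valued; in a real setting one complexifies.

Let $L$ be a non-negative self-adjoint operator on $L^2(M,\mu)$. For $f$ in the domain $\F$ of $L^{1/2}$ and $r>0$, put
$$\E(f)=\|L^{1/2}f\|_2^2,\qquad \E_r(f)=\|f\|_2^2+r^2\E(f).$$
The semigroup is uniformly bounded on $L^1(M,\mu)$ if, for some $\Lambda$,
\begin{equation}\label{L1}
\|e^{-tL}f\|_1\le\Lambda\|f\|_1,\qquad \forall\,t>0,\ f\in L^1\cap L^2.
\end{equation}
It satisfies the Davies-Gaffney estimate if
\begin{equation}\label{DG}\tag{$DG$}
\|\chi_{U}e^{-tL}(\chi_{U'}f)\|_2\le \exp\left(-\frac{d^2(U,U')}{4t}\right)\|\chi_{U'}f\|_2
\end{equation}
for all $t>0$, $f\in L^2$ and open sets $U,U'$. By passing to $\epsilon$-neighbourhoods, one gets the same estimate for Borel sets.

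Let $v(x,r)=v_r(x)$ be measurable in $x\in M$ and, for a.e. $x$, finite, positive and non-decreasing in $r>0$. As in \cite{BCS}, we call this assumption $(A)$. We write the doubling condition on $v$ directly with its exponent $\kappa_v>0$:
\begin{equation}\label{Dv}\tag{$D_v$}
v(x,r)\le C(r/s)^{\kappa_v}v(x,s),\qquad \forall\,r\ge s>0,\ \text{for a.e. }x\in M.
\end{equation}
We also assume
\begin{equation}\label{Dv2}\tag{$D'_v$}
v(y,r)\le Cv(x,r)\qquad\text{whenever } d(x,y)\le r.
\end{equation}
These conditions imply that, for \emph{all} $x,y\in M$ and $r\ge s>0$ with $d(x,y)\le r$,
\begin{equation}\label{comp}
C^{-1}v(y,s)\le v(x,r)\le C(r/s)^{\kappa_v}v(y,s).
\end{equation}
Indeed, pick $z\in B(y,s)$ outside the exceptional sets in $(A)$ and \eqref{Dv}. By \eqref{Dv2}, $v(x,r)$ is comparable to $v(z,r)$, and $v(y,s)$ to $v(z,s)$.

The Gaussian bound $(U\!E^v)$ means that $e^{-tL}$ is given on $L^2$ by a measurable kernel $p_t$ such that, for all $t>0$ and a.e. $x,y$,
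\begin{equation}\tag{$U\!E^v$}
|p_t(x,y)|\le\frac{C}{\sqrt{v(x,\sqrt t)\,v(y,\sqrt t)}}\exp\left(-\frac{d^2(x,y)}{Ct}\right).
\end{equation}
The same statement without the exponential factor is called $(DU\!E^v)$.

We consider the six inequalities of \cite{BCS}. The first four are required for all $r>0$ and non-zero $f\in\F$:
\begin{gather}
\|f\|_2^2\le C\left(\|fv_r^{-1/2}\|_1^2+r^2\E(f)\right),\tag{$N^v$}\\
\|f\|_2^2\le C\left(\frac{\|f\|_1^2}{\inf_{\operatorname{supp}f}v_r}+r^2\E(f)\right),\tag{$K\!N^v$}\\
\|fv_r^{\frac12-\frac1q}\|_q^2\le C\,\E_r(f),\tag{$GN_q^v$}\\
\Big(\inf_{\operatorname{supp}f}v_r\Big)^{1-\frac2q}\|f\|_q^2\le C\,\E_r(f).\tag{$K\!G\!N_q^v$}
\end{gather}
The last two are required for all $x\in M$, $r>0$ and $f\in\F_c(B(x,r))$:
\begin{gather}
\|f\|_2^{2(1+\alpha)}\le C\,v(x,r)^{-\alpha}\,\|f\|_1^{2\alpha}\,\E_r(f),\tag{$LN_\alpha^v$}\\
\|f\|_q^2\le C\,v(x,r)^{\frac2q-1}\,\E_r(f).\tag{$LS_q^v$}
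\end{gather}
We write $(LN^v)$ if $(LN_\alpha^v)$ holds for some $\alpha>0$. Here $\F_c(B(x,r))$ consists of the $f\in\F$ that vanish outside $B(x,r')$ for some $r'<r$; see Remark \ref{support}.

\begin{theorem}\label{main}
Let $v$ satisfy $(A)$, \eqref{Dv} and \eqref{Dv2}. Assume that $(e^{-tL})_{t>0}$ satisfies \eqref{DG} and is uniformly bounded on $L^1(M,\mu)$. Let $2<q\le+\infty$ be such that $(1-\frac2q)\kappa_v<2$. Then the conditions
\begin{gather*}
(DU\!E^v),\quad (U\!E^v),\quad (N^v),\quad (K\!N^v),\quad (LN^v),\\
(GN_q^v),\quad (K\!G\!N_q^v),\quad (LS_q^v)
\end{gather*}
are all equivalent.
\end{theorem}

This contains \cite[Theorem 1.2.1]{BCS}. There the measure $\mu$ is also assumed to be doubling and, except for the equivalence between $(DU\!E^v)$ and $(GN_q^v)$, the semigroup is assumed to preserve positivity.

\begin{rem}\label{support}
In \cite{BCS}, the elements of $\F_c(B)$ are described as compactly supported in $B$. This agrees with our definition when closed balls are compact, for instance on a complete doubling space. On other spaces the words must be read as above, which is how they are used in \cite[Section 4.2]{BCS}. To see why, take the Neumann Laplacian on $M=(0,1)$ and $v(x,r)=r$. Every $f\in\F$ with compact support in $M$ satisfies $\|f\|_\infty^2\le\|f\|_2\|f'\|_2\le r^{-1}\E_r(f)$. Yet $(DU\!E^v)$ fails, because $e^{-tL}1=1$.
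\end{rem}

The article is organised as follows. In Section \ref{FA} we derive $(N^v)$ and $(GN_q^v)$ from $(DU\!E^v)$. In Section \ref{LG} we check that each of the six inequalities implies $(LN^v)$. In Section \ref{CONV} we show that $(LN^v)$ implies $(U\!E^v)$, which completes the proof. No result of \cite{BCS} is used.

\medskip

{\bf Conventions:} The three conditions on $v$ are in force from now on. The constants $C$ may vary from line to line, but never depend on the function, point, radius or time under consideration.

\section{Consequences of the heat kernel bound}\label{FA}

In this section we use neither \eqref{DG} nor \eqref{L1}. We only need the following immediate consequence of $(DU\!E^v)$:
\begin{equation}\label{form}
\langle e^{-tL}f,f\rangle\le C\|fv_{\sqrt t}^{-1/2}\|_1^2,\qquad\forall\,t>0,\ f\in L^2.
\end{equation}

\subsection{From the heat kernel bound to Nash}

\begin{proposition}\label{toN}
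$(DU\!E^v)$ implies $(N^v)$.
\end{proposition}

\begin{proof}
Since $1\le e^{-s}+s$ for $s\ge0$, the spectral theorem gives
$$\|f\|_2^2\le\langle e^{-r^2L}f,f\rangle+r^2\E(f).$$
Now apply \eqref{form}.
\end{proof}

\subsection{From the heat kernel bound to Gagliardo-Nirenberg}

\begin{proposition}\label{toGN}
If $2<q\le+\infty$ and $(1-\frac2q)\kappa_v<2$, then $(DU\!E^v)$ implies $(GN_q^v)$.
\end{proposition}

\begin{proof}
Put $\gamma=\frac12-\frac1q$, so that $\gamma\kappa_v<1$. By \eqref{form} at time $2t$, we have $\|e^{-tL}g\|_2\le C\|gv_{\sqrt t}^{-1/2}\|_1$ for $g\in L^2$. By duality, $\|v_{\sqrt t}^{1/2}e^{-tL}h\|_\infty\le C\|h\|_2$ for $h\in L^2$. Therefore
$$\|v_{\sqrt t}^{\gamma}e^{-tL}h\|_q\le\|v_{\sqrt t}^{1/2}e^{-tL}h\|_\infty^{1-\frac2q}\|e^{-tL}h\|_2^{\frac2q}\le C\|h\|_2.$$
Given $f\in\F$, take $h=(I+r^2L)^{1/2}f$. Then $\|h\|_2^2=\E_r(f)$ and
$$f=\frac1{\sqrt\pi}\int_0^\infty e^{-s}s^{-1/2}e^{-sr^2L}h\,ds.$$
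Since $v_r^\gamma\le C(1+s^{-\gamma\kappa_v/2})v_{r\sqrt s}^\gamma$, we obtain
$$\|fv_r^\gamma\|_q\le C\|h\|_2\int_0^\infty e^{-s}s^{-1/2}\left(1+s^{-\gamma\kappa_v/2}\right)ds.$$
The integral converges because $\gamma\kappa_v<1$.
\end{proof}

\section{From global to local inequalities}\label{LG}

Again \eqref{DG} and \eqref{L1} play no role in this section.

\subsection{The Nash family}

\begin{proposition}\label{Nfam}
$(N^v)$ implies $(K\!N^v)$, which implies $(LN^v_{2/\kappa_v})$.
\end{proposition}

\begin{proof}
The first implication is clear. For the second, let $f\in\F_c(B(x,r))$ be non-zero, and put $a=\|f\|_1^2/v(x,r)$ and $b=\E_r(f)$. For $0<\epsilon\le1$, the inequality $(K\!N^v)$ at scale $\epsilon r$ and \eqref{comp} give
$$\|f\|_2^2\le C\left(\epsilon^{-\kappa_v}a+\epsilon^2b\right).$$
This remains true for $\epsilon>1$, since $\|f\|_2^2\le b$. Choose $\epsilon^{\kappa_v+2}=a/b$ and raise both sides to the power $1+2/\kappa_v$.
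\end{proof}

\subsection{The Gagliardo-Nirenberg family}

\begin{proposition}\label{GNfam}
For $2<q\le+\infty$ and $\alpha=1-\frac2q$,
$$(GN_q^v)\Rightarrow(K\!G\!N_q^v)\Rightarrow(LS_q^v)\Rightarrow(LN_\alpha^v).$$
\end{proposition}

\begin{proof}
The first implication is clear, the second follows from \eqref{Dv2}, and the third from H\"older's inequality
\begin{equation}\label{holder}
\|f\|_2^{2(1+\alpha)}\le\|f\|_1^{2\alpha}\|f\|_q^2.\qedhere
\end{equation}
\end{proof}

\section{The converse under the Davies-Gaffney estimate}\label{CONV}

We shall go from $(LN_\alpha^v)$ to $(U\!E^v)$ through the restricted Nash inequality
\begin{equation}\label{RN}\tag{$RN_\alpha^v$}
\|\chi_{B(x,r)}f\|_2^{2(1+\alpha)}\le C\,v(x,r)^{-\alpha}\,\|f\|_1^{2\alpha}\,\E_r(f),
\end{equation}
required for all $x\in M$, $r>0$ and $f\in\F\cap L^1$. There is no condition on the support of $f$, so it applies to solutions of the heat equation. A Sobolev inequality of the same shape appears in \cite[Proposition 2.1]{AO}.

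\subsection{A weighted $L^2$ estimate}

The Davies-Gaffney estimate enters only through the following lemma.

\begin{lemma}\label{weight}
Assume \eqref{DG}. Let $t>0$, let $\psi:M\to\R$ be $1$-Lipschitz, and let $W_1,W_2:M\to(0,\infty)$ be measurable functions such that
$$W_1(y)\le W_2(z)\exp\left(\frac{|\psi(y)-\psi(z)|^2}{8t}\right),\qquad\forall\,y,z\in M.$$
Then, with an absolute constant $C_0\ge1$,
$$\|W_1e^{-tL}g\|_2\le C_0\|W_2g\|_2,\qquad\forall\,g\in L^2.$$
\end{lemma}

\begin{proof}
Cut $M$ into the slices $S_j=\{j\sqrt t\le\psi<(j+1)\sqrt t\}$, $j\in\Z$, ignoring the empty ones. If $y\in S_j$, $z\in S_k$ and $n=|j-k|$, then
$$(n-1)_+\sqrt t\le|\psi(y)-\psi(z)|\le(n+1)\sqrt t.$$
Hence $d(S_j,S_k)\ge(n-1)_+\sqrt t$, and $\sup_{S_j}W_1\le e^{(n+1)^2/8}W_2$ on $S_k$. Writing $g=\sum_k\chi_{S_k}g$ and using \eqref{DG}, we get
$$\|\chi_{S_j}W_1e^{-tL}g\|_2\le\sum_kc_{|j-k|}\|\chi_{S_k}W_2g\|_2,\qquad c_n=e^{\frac{(n+1)^2}{8}-\frac{(n-1)_+^2}{4}}.$$
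Young's inequality on $\ell^2(\Z)$ gives the claim with $C_0=\sum_{n\in\Z}c_{|n|}<\infty$.
\end{proof}

\subsection{From restricted Nash to Gaussian upper bounds}

The next proposition is the heart of the proof.

\begin{proposition}\label{core}
Assume \eqref{DG}, \eqref{L1} and \eqref{RN}. Let $x\in M$, $r>0$ and $\psi=(d(x,\cdot)-r)_+$. Then, for every $f\in L^2$ vanishing outside $B(x,r)$,
$$\left\|e^{\psi^2/(24r^2)}e^{-r^2L}f\right\|_2^2\le\frac{C}{v(x,r)}\|f\|_1^2.$$
\end{proposition}

\begin{proof}
Normalise $f$ so that $\|f\|_1^2=v(x,r)$. For $0<t\le r^2$, set
$$u_t=e^{-tL}f,\qquad w_t=\exp\left(\frac{\psi^2}{24t}\right),\qquad J(t)=\|w_tu_t\|_2^2.$$
We have to bound $J(r^2)$ by a constant.

From $\psi(y)^2\le2\psi(z)^2+2|\psi(y)-\psi(z)|^2$ we get
\begin{equation}\label{ww}
w_t(y)\le w_t^2(z)\exp\left(\frac{|\psi(y)-\psi(z)|^2}{12t}\right).
\end{equation}
So Lemma \ref{weight} applies to the pair $(w_t,w_t^2)$ at time $t$. As $w_t=1$ on $B(x,r)$, it yields
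\begin{equation}\label{finite}
J(t)\le C_0^2\|f\|_2^2.
\end{equation}
Since $w_t^4=w_{t/4}$, squaring \eqref{ww} shows that the lemma also applies to the pair $(w_t^2,w_{t/4})$ at time $3t/4$. With $g=u_{t/4}$, it yields
\begin{equation}\label{gain}
\|w_t^2u_t\|_2^2\le C_0^2J(t/4).
\end{equation}

Put $\lambda=2\cdot4^{1/\alpha}C_0^2$, define $R>0$ by $e^{R^2/12}=\lambda$, and let $r'=(R+1)r$. The set $\{w_t^2<\lambda\}=\{\psi<R\sqrt t\}$ is contained in $B'=B(x,r')$. Thus
$$w_t^2\le\lambda\chi_{B'}+\lambda^{-1}w_t^4$$
everywhere. Integrating against $|u_t|^2$ and using \eqref{gain}, we find
\begin{equation}\label{split}
J(t)\le\lambda\|\chi_{B'}u_t\|_2^2+\tfrac12\,4^{-1/\alpha}J(t/4).
\end{equation}

We estimate the first term by \eqref{RN} on $B'$. By \eqref{L1} and \eqref{comp},
$$\|u_t\|_1^2\le\Lambda^2v(x,r)\le Cv(x,r').$$
By the spectral theorem and the inequality $(1+s)e^{-3s/2}\le1$ for $s\ge0$,
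$$\E_{r'}(u_t)\le\frac{r'^2}{t}\left(\|u_t\|_2^2+t\,\E(u_t)\right)\le\frac{r'^2}{t}\|u_{t/4}\|_2^2\le\frac{r'^2}{t}J(t/4).$$
Hence \eqref{split} becomes
\begin{equation}\label{rec}
J(t)\le C_1\left(\frac{r^2}{t}J(t/4)\right)^{\frac1{1+\alpha}}+\tfrac12\,4^{-1/\alpha}J(t/4),\qquad0<t\le r^2,
\end{equation}
where $C_1$ does not depend on $x$, $r$, $t$ or $f$.

Finally, let
$$K=\sup_{0<t\le r^2}(t/r^2)^{1/\alpha}J(t),$$
which is finite by \eqref{finite}. Insert $J(t/4)\le4^{1/\alpha}(r^2/t)^{1/\alpha}K$ in \eqref{rec}. Both terms on the right then carry the factor $(r^2/t)^{1/\alpha}$, so that
$$K\le C_1\left(4^{1/\alpha}K\right)^{\frac1{1+\alpha}}+\frac K2.$$
Therefore $J(r^2)\le K\le4^{1/\alpha^2}(2C_1)^{1+1/\alpha}$.
\end{proof}

It remains to translate this into a statement about the kernel. We use the Dunford-Pettis theorem \cite{DP} in the following form. If $B$ is a ball and $T:L^2(M,\mu)\to L^\infty(B,\mu)$ is bounded, then $T$ has a measurable kernel $k$ on $B\times M$, and $\|k(y,\cdot)\|_2\le\|T\|$ for a.e. $y\in B$. (Explicitly, $k(y,z)=\sum_n(Te_n)(y)\overline{e_n(z)}$ for an orthonormal basis $(e_n)$.)

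\begin{proposition}\label{toUE}
Under \eqref{DG} and \eqref{L1}, \eqref{RN} implies $(U\!E^v)$.
\end{proposition}

\begin{proof}
Let $t=r^2$ and $B=B(x,r)$, and keep the notation $\psi$, $w_t$. By Proposition \ref{core}, the map $f\mapsto w_te^{-tL}f$ extends to an operator from $L^1(B,\mu)$ to $L^2(M,\mu)$ of norm at most $Cv(x,r)^{-1/2}$. Let $T$ be its adjoint and $k$ the kernel of $T$. For every $g\in L^2$ we have $e^{-tL}g=T(g/w_t)$ on $B$. So $p_t(y,z)=k(y,z)/w_t(z)$ is a kernel for $e^{-tL}$ on $B\times M$.

For $y\in B$ we have $d(y,z)\le\psi(z)+2r$, hence $e^{d^2(y,z)/(24t)}\le e^{1/3}w_t^2(z)$. Together with \eqref{Dv2}, this gives
\begin{equation}\label{ED}
\int_M|p_t(y,z)|^2e^{d^2(y,z)/(24t)}\,d\mu(z)\le\frac{C}{v(y,\sqrt t)}
\end{equation}
for a.e. $y\in B$. Since $M$ is a countable union of such balls, $e^{-tL}$ has a measurable kernel on $M\times M$, and \eqref{ED} holds for a.e. $y\in M$.

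By self-adjointness and the semigroup law, for a.e. $x,y\in M$,
$$p_{2t}(x,y)=\int_Mp_t(x,z)\overline{p_t(y,z)}\,d\mu(z);$$
the use of Fubini's theorem is justified by \eqref{ED}. Now
$$1\le e^{-d^2(x,y)/(96t)}\,e^{d^2(x,z)/(48t)}\,e^{d^2(y,z)/(48t)},$$
so the Cauchy-Schwarz inequality and \eqref{ED} give
$$|p_{2t}(x,y)|\le\frac{C\,e^{-d^2(x,y)/(96t)}}{\sqrt{v(x,\sqrt t)\,v(y,\sqrt t)}}.$$
In view of \eqref{Dv}, this is $(U\!E^v)$.
\end{proof}

\begin{rem}
Applying \eqref{holder} to $\chi_{B(x,r)}f$ and using \eqref{Dv2}, one sees that $(GN_q^v)$ implies $(RN^v_{1-2/q})$. The equivalence between $(GN_q^v)$ and $(DU\!E^v)$ is therefore already proved. The next subsection is needed only for the other five inequalities.
\end{rem}

\subsection{From local Nash to restricted Nash}

To remove the support condition in $(LN^v_\alpha)$ we need cut-off functions. No Leibniz rule is assumed for $\E$, but Lemma \ref{weight} provides a substitute.

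\begin{lemma}\label{cutoff}
Assume \eqref{DG}. Let $\psi:M\to\R$ be bounded and $1$-Lipschitz, let $r>0$, and put $\rho=\cos(\psi/r)$. Then for every $f\in\F$ we have $\rho f\in\F$ and
$$\E(\rho f)\le\E(f)+\frac{2e^2C_0}{r^2}\|f\|_2^2.$$
\end{lemma}

\begin{proof}
For $0<t\le r^2$ and $g\in L^2$, let
$$Q_t(g)=t^{-1}\left(\|g\|_2^2-\langle e^{-tL}g,g\rangle\right).$$
This is a non-negative quadratic form, hence convex. By the spectral theorem, as $t\downarrow0$, $Q_t(g)$ increases to $\E(g)$ if $g\in\F$, and to $+\infty$ otherwise.

Consider the entire functions
$$F(\zeta)=\langle e^{\zeta\psi}e^{-tL}(e^{-\zeta\psi}f),f\rangle,\qquad G(\zeta)=2F(0)-F(\zeta)-F(-\zeta).$$
Let $|\zeta|\le t^{-1/2}$. Since $s\le2+s^2/8$ for all real $s$, Lemma \ref{weight} applies with $W_1=|e^{\zeta\psi}|$ and $W_2=e^2W_1$. It gives $|F(\zeta)|\le e^2C_0\|f\|_2^2$. As $G$ is even and $G(0)=0$, the function $G(\zeta)/\zeta^2$ is entire, and the maximum principle yields
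\begin{equation}\label{schwarz}
|G(\zeta)|\le4e^2C_0\,t|\zeta|^2\|f\|_2^2,\qquad|\zeta|\le t^{-1/2}.
\end{equation}

Put $f_\pm=e^{\pm i\psi/r}f$. Then $\rho f=\frac12(f_++f_-)$, $\|f_\pm\|_2=\|f\|_2$, and $\langle e^{-tL}f_\pm,f_\pm\rangle=F(\mp i/r)$. By convexity and \eqref{schwarz},
$$Q_t(\rho f)\le\frac{Q_t(f_+)+Q_t(f_-)}2=Q_t(f)+\frac{G(i/r)}{2t}\le\E(f)+\frac{2e^2C_0}{r^2}\|f\|_2^2.$$
Letting $t\downarrow0$ proves both assertions.
\end{proof}

\begin{proposition}\label{toRN}
Under \eqref{DG}, $(LN_\alpha^v)$ implies \eqref{RN}.
\end{proposition}

\begin{proof}
Apply Lemma \ref{cutoff} with $\psi=\min\{(d(x,\cdot)-r)_+,\pi r/2\}$. Then $\chi_{B(x,r)}\le\rho\le1$, and $\rho$ vanishes outside $B(x,(1+\frac\pi2)r)$. So, for $f\in\F\cap L^1$, we have $\rho f\in\F_c(B(x,3r))$ and
$$\|\chi_{B(x,r)}f\|_2\le\|\rho f\|_2,\qquad\|\rho f\|_1\le\|f\|_1,\qquad\E_{3r}(\rho f)\le C\,\E_r(f).$$
It suffices to apply $(LN_\alpha^v)$ to $\rho f$ in $B(x,3r)$ and to use \eqref{comp}.
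\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{toN} and \ref{Nfam} give
$$(DU\!E^v)\Rightarrow(N^v)\Rightarrow(K\!N^v)\Rightarrow(LN^v).$$
Propositions \ref{toGN} and \ref{GNfam} give
$$(DU\!E^v)\Rightarrow(GN_q^v)\Rightarrow(K\!G\!N_q^v)\Rightarrow(LS_q^v)\Rightarrow(LN^v).$$
Propositions \ref{toRN} and \ref{toUE} close both cycles, since for every $\alpha>0$
\[(LN_\alpha^v)\Rightarrow(RN_\alpha^v)\Rightarrow(U\!E^v)\Rightarrow(DU\!E^v).\qedhere\]
\end{proof}

\end{document}
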